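\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}

\title{A short proof of the parity formula for conjugate self-dual supercuspidal representations of $\mathrm{GL}(n)$}
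\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Mieda compares the parity of the Langlands parameter of a conjugate self-dual supercuspidal representation of $\GL(n)$ with that of its Jacquet--Langlands transfer. We deduce it from a single group action on the Lubin--Tate tower. The argument uses no Dieudonn\'e theory, is the same in every characteristic, and needs no tameness assumption.
\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field and $D$ the central division algebra over $F$ of invariant $1/n$. An irreducible supercuspidal representation $\pi$ of $\GL_n(F)$ determines two finite-dimensional irreducible representations: its Langlands parameter $\rec_F(\pi)$, of the Weil group $W_F$, and its Jacquet--Langlands transfer $\JL(\pi)$, of $D^\times$. If $\pi$ is self-dual, each of them is orthogonal or symplectic. Prasad and Ramakrishnan found how the two types are related.

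\begin{thm}[\cite{PR}]
Suppose that $F$ is $p$-adic and $\pi$ is self-dual. For odd $n$, both $\rec_F(\pi)$ and $\JL(\pi)$ are orthogonal. For even $n$, exactly one of them is orthogonal.
\end{thm}

Now let $F/F^+$ be a separable extension of degree $r\le 2$, and let $\tau$ generate its Galois group. One calls $\pi$ conjugate self-dual if $\pi\circ\tau\cong\pi^\vee$. The parameter $\rec_F(\pi)$ then has a parity $C_{\rec_F(\pi)}=\pm1$. To define parities for $D^\times$, one needs an extension of $\tau$ to $D$ and an element $t\in D^\times$ with $\tau^2=\Int(t)$ and $\tau(t)=t$. Following Takanashi \cite{Ta}, we view $D$ as the centralizer of $F$ in the central division algebra $A$ over $F^+$ of invariant $1/(rn)$. We choose $j\in A^\times$ inducing $\tau$ on $F$, and take $(\tau,t)=(\Int(j),j^2)$. Our aim is to give a short proof of the following result.

\begin{thm}[Main theorem, Theorem \ref{thm:main}]
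Let $\pi$ be a conjugate self-dual irreducible supercuspidal representation of $\GL_n(F)$. Then $\rec_F(\pi)$ and $\JL(\pi)$ are conjugate self-dual, and
\[
 C_{\rec_F(\pi)}=(-1)^{n-1}C_{\JL(\pi)}.
\]
\end{thm}

Mieda \cite[Theorem 2.12]{Mi16} proved this formula, in any characteristic, when $F/F^+$ is at worst tamely ramified and $(\tau,t)$ is one of a list of explicit pairs. These pairs all have the form $(\Int(j),j^2)$ (Example \ref{exa:pairs}), so the statement above contains his theorem.

Two methods have been used for this problem. Mieda's rests on the cup product in the cohomology of the Lubin--Tate tower, an idea due to Fargues \cite[\S5]{Fa} in the self-dual case. He constructs a twisting operator on the tower and establishes its commutation relations, separately for unramified and ramified $F/F^+$. This gives the formula, even for wild extensions, relative to a pair $(\tau,t)$ that comes out of the construction. He then identifies that pair in four tame cases, using Dieudonn\'e modules in the two $p$-adic ones. The second method is the global one of \cite{PR}. With it, Takanashi \cite{Ta} treats all discrete series and all inner forms for quadratic extensions of $p$-adic fields. His proof uses Mok's endoscopic classification and the global Jacquet--Langlands correspondence to reduce to previously known cases. We do not reprove these extensions.

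We keep the cup product of Fargues and Mieda, as well as Mieda's use of new vectors. What we add is the observation that the algebra $A$ is already present in the geometry. The tower parameterizes deformations of a formal $\OO_F$-module $\X$ of height $n$. As a formal $\OO_{F^+}$-module, $\X$ has height $rn$, so its endomorphism algebra is $A$. Consequently the usual formula for the action of $D^\times\times W_F$ on the tower extends to the group
\[
 \N=\{(d,w)\in A^\times\times W_{F^+}\mid dad^{-1}=w(a)\text{ for all }a\in F\}.
\]
Mieda's operator is the action of one element of $\N$. Its commutation relations are now just the group law, and there is no pair to identify, because the given element $j$ itself acts. Thus Proposition \ref{prop:action} replaces the constructions and computations of \cite[\S\S3.2--3.3]{Mi16}.

We use none of the results proved in \cite{PR}, \cite{Mi16} or \cite{Ta}. The deep input is the non-abelian Lubin--Tate theory (Theorem \ref{thm:NALT}), which \cite{Mi16} also takes as known. It concerns the field $F$ alone and involves no parity.

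Section \ref{sec:parity} defines the parities and states the theorem. Section \ref{sec:proof} recalls the tower, defines the action of $\N$, and reads off the sign.

\medbreak
\noindent{\bfseries Notation}\quad
We write $\OO_L$ for the ring of integers of a discretely valued field $L$, $\pp$ for the maximal ideal of $\OO_F$, $q$ for the cardinality of $\OO_F/\pp$, and $\varpi^+$ for a uniformizer of $F^+$. Inside a fixed separable closure $\overline F$, the unramified extensions of degree $m$ of $F$ and $F^+$ are denoted by $F_m$ and $F_m^+$. The completed maximal unramified extension of $F$ is $\breve F$, and its residue field is $k$. The group $W_{F^+}$ acts on $F$, $\breve F$ and $k$. We define $\|w\|$ by requiring that $w\in W_{F^+}$ act on $k$ by $x\mapsto x^{\|w\|}$. Representations are over $\mathbb{C}$, which we identify with $\Ql$ for a prime $\ell\nmid q$.

\section{Conjugate self-duality and parity}\label{sec:parity}

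\subsection{Definitions and first properties}

Let $G$ be a locally profinite group, $\tau$ an automorphism of $G$, and $t\in G$ an element with $\tau^2=\Int(t)$ and $\tau(t)=t$. Here $\Int(t)(g)=tgt^{-1}$. We recall the definition of parity given in \cite[\S2.1]{Mi16}.

Let $(\pi,V)$ be an irreducible admissible representation of $G$, and put $\pi^\tau=\pi\circ\tau$. Call a bilinear form on $V$ \emph{$\tau$-invariant} if
\[
 \langle\tau(g)x,gy\rangle=\langle x,y\rangle\qquad(g\in G,\ x,y\in V).
\]
Such forms correspond to homomorphisms $\pi^\tau\to\pi^\vee$. So a non-zero one exists exactly when $\pi^\tau\cong\pi^\vee$, and $\pi$ is then called \emph{conjugate self-dual}. In this case the $\tau$-invariant forms make up a line, by Schur's lemma, and the non-zero ones are non-degenerate. The rule $\langle x,y\rangle^*=\langle ty,x\rangle$ defines a linear involution of this line, since
\[
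 \langle\tau(g)x,gy\rangle^*=\langle\tau^2(g)ty,\tau(g)x\rangle=\langle x,y\rangle^*,
 \qquad
 \langle x,y\rangle^{**}=\langle tx,ty\rangle=\langle x,y\rangle.
\]
Its eigenvalue $C_\pi=\pm1$ is the \emph{parity} of $\pi$. Thus $\langle ty,x\rangle=C_\pi\langle x,y\rangle$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item For a product of two triples $(G_i,\tau_i,t_i)$, an irreducible admissible representation $\pi_1\boxtimes\pi_2$ is conjugate self-dual if and only if $\pi_1$ and $\pi_2$ are. Its parity is then $C_{\pi_1}C_{\pi_2}$.
\item Suppose that $t=1$, that $\pi$ is conjugate self-dual, and that $\dim V^K=1$ for some $\tau$-stable compact open subgroup $K$. Then $C_\pi=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Restricting an isomorphism $\pi_1^{\tau_1}\boxtimes\pi_2^{\tau_2}\cong\pi_1^\vee\boxtimes\pi_2^\vee$ to $G_i$ shows that $\pi_i^{\tau_i}\cong\pi_i^\vee$. For the converse and the parity, take the tensor product of the two forms.

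(ii) Let $v$ span $V^K$. The functional $\langle v,-\rangle$ is non-zero and $K$-invariant, so by averaging it is non-zero on $V^K$. Hence $0\ne\langle v,v\rangle=C_\pi\langle v,v\rangle$.
\end{proof}

\subsection{The three groups}

From now on $F/F^+$ is a separable extension of non-archimedean local fields of degree $r\le2$, and $\tau$ generates $\Gal(F/F^+)$.

\begin{exa}\label{exa:GL}
On $\GL_n(F)$, let $\tau$ act on matrix entries and take $t=1$. A supercuspidal representation is generic, so by \cite[\S5]{JPSS} it has a one-dimensional space of fixed vectors under
\[
 \{g\in\GL_n(\OO_F)\mid\text{the last row of $g$ is $\equiv(0,\dots,0,1)\bmod\pp^m$}\}
\]
for some $m\ge0$. This subgroup is $\tau$-stable. By Lemma \ref{lem:basic} (ii), every conjugate self-dual irreducible supercuspidal representation of $\GL_n(F)$ has parity $1$.
\end{exa}

\begin{exa}\label{exa:W}
On $W_F$, take $(\tau,t)=(\Int(c),c^2)$, where $c\in W_{F^+}$ induces $\tau$ on $F$. If $r=1$, take $c=1$. This gives the usual parity of Langlands parameters \cite[\S3]{GGP}.
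\end{exa}

Let $A$ be the central division algebra over $F^+$ of invariant $1/(rn)$, and choose an $F^+$-embedding $F\subset A$. The centralizer $D$ of $F$ is Brauer equivalent to $A\otimes_{F^+}F$, so it is the central division algebra over $F$ of invariant $1/n$.

\begin{defn}[cf.\ {\cite[\S2]{Ta}}]\label{defn:D}
Using the Skolem--Noether theorem, choose $j\in A^\times$ with $jaj^{-1}=\tau(a)$ for all $a\in F$. Then $j$ normalizes $D$, and $j^2\in D^\times$. On $D^\times$ we take $(\tau,t)=(\Int(j),j^2)$.
\end{defn}

\begin{exa}\label{exa:pairs}
We check that the pairs of \cite[Definition 2.10]{Mi16} arise in this way. They are written in the presentation $D=F_n[\Pi]$, where $\Pi^n=\varpi$ is a uniformizer of $F$ and $\Int(\Pi)$ induces the arithmetic Frobenius of $F_n/F$. For $r=1$ the pair is $(\mathrm{id},1)$, and we take $j=1$. For $r=2$ and any choice of $\varpi^+$, we have
\[
 A=F^+_{2n}[P],\qquad P^{2n}=\varpi^+,\qquad PaP^{-1}=\varphi(a)\quad(a\in F_{2n}^+),
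\]
where $\varphi$ is the arithmetic Frobenius of $F_{2n}^+/F^+$.
\begin{enumerate}
\item Let $F/F^+$ be unramified and $\varpi=\varpi^+$. Then $F\subset F_{2n}^+=F_n$, and the centralizer of $F$ is $F_n[\Pi]$ with $\Pi=P^2$. The choice $j=P$ gives
\[
 \tau|_{F_n}=\varphi,\qquad\tau(\Pi)=\Pi,\qquad t=\Pi.
\]
This is Mieda's pair, as Takanashi observed in the introduction of \cite{Ta}.

\item Let $F/F^+$ be tamely ramified, so that $q$ is odd, and let $\tau(\varpi)=-\varpi$. Take $\varpi^+=\varpi^2$ and embed $F$ by $\varpi\mapsto P^n$. The centralizer of $F$ is $F_n^+[P]=F_n[\Pi]$ with $\Pi=P$. Let $\beta\in\overline F$ satisfy $\beta^{q^n-1}=-1$. Then $\beta^{q^{2n}-1}=1$, so $\beta\in F_{2n}^+$ and $\varphi(\beta)=\beta^q$. The element $j=\beta^{-1}$ commutes with $F_n^+$ and satisfies $jP^ij^{-1}=\beta^{q^i-1}P^i$. It therefore gives
\[
 \tau|_{F_n^+}=\mathrm{id},\qquad\tau(\varpi)=-\varpi,\qquad\tau(\Pi)=\beta^{q-1}\Pi,\qquad t=\beta^{-2},
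\]
which is again Mieda's pair.
\end{enumerate}
\end{exa}

This example serves only to compare statements. The theorem and its proof apply to every embedding $F\subset A$ and every $j$.

\begin{thm}\label{thm:main}
Let $\pi$ be an irreducible supercuspidal representation of $\GL_n(F)$ with $\pi^\tau\cong\pi^\vee$. Then $\rec_F(\pi)$ and $\JL(\pi)$ are conjugate self-dual for the pairs of Example \ref{exa:W} and Definition \ref{defn:D}, and
\[
 C_{\rec_F(\pi)}=(-1)^{n-1}C_{\JL(\pi)}.
\]
\end{thm}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Review of the Lubin--Tate tower}

The material of this subsection is standard; see \cite{Dr}, \cite{RZ} and \cite[\S2]{St}.

Let $\X$ be a one-dimensional formal $\OO_F$-module of height $n$ over $k$. By \cite[Proposition 1.7]{Dr}, which holds for every non-archimedean local field, $\End_{\OO_F}(\X)\otimes_{\OO_F}F$ is the central division algebra over $F$ of invariant $1/n$. We identify it with $D$. Two such identifications differ by an inner automorphism, so the choice does not affect Theorem \ref{thm:NALT}.

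Put $\Lambda=\OO_F^n$. For an $\OO_{\breve F}$-algebra $R$ in which $\pp$ is nilpotent, put $\overline R=R/\pp R$. Let $\M_m(R)$ be the set of isomorphism classes of quadruples $(X,\iota,\rho,\eta)$, where
\begin{itemize}
\item $X$ is a one-dimensional formal group over $R$, and $\iota\colon\OO_F\to\End(X)$ is an action inducing the structure map $\OO_F\to R$ on the Lie algebra;
\item $\rho\colon\X_{\overline R}\to X_{\overline R}$ is an $\OO_F$-linear quasi-isogeny;
\item $\eta\colon\pp^{-m}\Lambda/\Lambda\to X(R)$ is a Drinfeld level structure, that is, an $\OO_F$-linear map such that $\sum_v[\eta(v)]=X[\pp^m]$ as divisors.
\end{itemize}
This functor is represented by a formal scheme. Let $M_m$ be its generic fiber, base changed to the completion $\widehat{\overline F}$ of $\overline F$. It is smooth of dimension $n-1$. The map $M_m\to M_0$ is a Galois covering with group $K_0/K_m$, where $K_m\subset\GL_n(\OO_F)$ is the principal congruence subgroup of level $\pp^m$.

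The group $\GL_n(F)$ acts on the tower on the right. It is generated by the elements $g$ with $g\Lambda\supset\Lambda$. Such an element maps $\M_m$ to $\M_{m'}$, for $m$ large relative to $m'$, by
\begin{equation}\label{eq:Hecke}
 (X,\iota,\rho,\eta)\cdot g=(X',\ \iota',\ u\circ\rho,\ u\circ\eta\circ g).
\end{equation}
Here $u\colon X\to X'$ is the quotient by the subgroup $\sum_{v\in g\Lambda/\Lambda}[\eta(v)]$, and $\iota'$ is induced by $\iota$. The resulting map $M_m\to M_{m'}$ is finite \'etale of degree $[K_{m'}:g^{-1}K_mg]=[K_{m'}:K_m]$.

For $w\in W_{F^+}$, put $w_*\X=\X\otimes_{k,w}k$ and let $\Fr_w\colon\X\to w_*\X$ be the Frobenius quasi-isogeny. In a coordinate it is $T\mapsto T^{\|w\|}$ if $\|w\|\ge1$, and the inverse of $T\mapsto T^{1/\|w\|}$ otherwise. For every endomorphism $b$ of the formal group $\X$, we have
\begin{equation}\label{eq:Frob}
 (w_*b)\circ\Fr_w=\Fr_w\circ b,\qquad (w_*\Fr_{w'})\circ\Fr_w=\Fr_{ww'}.
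\end{equation}
Let $R^w$ be the ring $R$ with the structure map $\OO_{\breve F}\xrightarrow{w}\OO_{\breve F}\to R$. The base change of $\X$ to $\overline{R^w}$ is $(w_*\X)_{\overline R}$. An element $(d,w)\in D^\times\times W_F$ maps $\M_m(R)$ to $\M_m(R^w)$ by
\begin{equation}\label{eq:usual}
 (X,\iota,\rho,\eta)\cdot(d,w)=(X,\ \iota,\ \rho\circ d\circ\Fr_w^{-1},\ \eta).
\end{equation}
This is an automorphism of $\M_m$ over the automorphism $\Spf(w)$ of $\Spf\OO_{\breve F}$. Combined with the action of $w$ on $\widehat{\overline F}$, it gives the usual right action of $D^\times\times W_F$ on $M_m$.

Put $\Gamma=(\varpi^+)^{2\mathbb{Z}}\subset F^\times$, acting on the tower through $D^\times$, and set
\[
 H=\varinjlim_m H_c^{n-1}(M_m/\Gamma,\Ql)\otimes\|\cdot\|^{(n-1)/2}.
\]
Pull-back makes $H$ a representation of $\GL_n(F)\times D^\times\times W_F$. The action of $\GL_n(F)$ is smooth and factors through $\GL_n(F)/\Gamma$, whose center is compact. Hence each irreducible supercuspidal representation $\pi$ of $\GL_n(F)/\Gamma$ splits off \cite{Be}: we have $H=H_\pi\oplus H^\pi$, where $H_\pi$ is $\pi$-isotypic and $H^\pi$ has no subquotient isomorphic to $\pi$.

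\begin{thm}[\cite{HT}, \cite{Bo}, \cite{Mi10}]\label{thm:NALT}
\begin{enumerate}
\item For every irreducible supercuspidal representation $\pi$ of $\GL_n(F)/\Gamma$,
\[
 H_{\pi^\vee}\cong\pi^\vee\boxtimes\JL(\pi)\boxtimes\rec_F(\pi).
\]
\item As a representation of $\GL_n(F)$, the kernel of the map $H\to\varinjlim_mH^{n-1}(M_m/\Gamma,\Ql)$ that forgets supports has no supercuspidal subquotient.
\end{enumerate}
\end{thm}

The supercuspidal part of the alternating sum of the cohomology was computed by Harris and Taylor \cite{HT} for $p$-adic $F$, and by Boyer \cite{Bo} in positive characteristic. Part (ii), and the fact that only the degree $n-1$ contributes, come from \cite[\S4]{Mi10}. Our normalizations are those with which these results are quoted in \cite[\S3.1]{Mi16}.

\subsection{Action of the normalizer}

The power series giving the action of $\varpi^+$ on $\X$ has order $q^{en}$, where $e$ is the ramification index of $F/F^+$. This is the $rn$-th power of the residue cardinality of $F^+$, so $\X$ has height $rn$ as a formal $\OO_{F^+}$-module. By \cite[Proposition 1.7]{Dr} applied to $F^+$,
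\[
 \End_{\OO_{F^+}}(\X)\otimes_{\OO_{F^+}}F^+\cong A.
\]
Both sides contain $F$. By the Skolem--Noether theorem, we may choose the isomorphism to be the identity on $F$. On the centralizers of $F$ it gives an identification $\End_{\OO_F}(\X)\otimes_{\OO_F}F=D$, and this is the one we use in \eqref{eq:usual}.

Let $\N\subset A^\times\times W_{F^+}$ be the group of pairs $(d,w)$ such that $dad^{-1}=w(a)$ for all $a\in F$. It contains $D^\times\times W_F$. We let $(d,w)$ act on $F^n$ and on $\GL_n(F)$ by applying $w$ to the entries.

\begin{prop}\label{prop:action}
The formula
\begin{equation}\label{eq:action}
 (X,\iota,\rho,\eta)\cdot(d,w)=(X,\ \iota\circ w,\ \rho\circ d\circ\Fr_w^{-1},\ \eta\circ w),\qquad(d,w)\in\N,
\end{equation}
extends the action of $\GL_n(F)\times D^\times\times W_F$ on the tower to an action of $\GL_n(F)\rtimes\N$.
\end{prop}

\begin{proof}
We first check that the right-hand side lies in $\M_m(R^w)$. For $a\in\OO_F$, the endomorphism $\iota(w(a))$ acts on the Lie algebra by $w(a)$, as required over $R^w$. The quasi-isogeny is $\OO_F$-linear, because \eqref{eq:Frob} and the definition of $\N$ give
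\[
 \rho\, d\,\Fr_w^{-1}\circ w_*a=\rho\, d\,a\,\Fr_w^{-1}=\rho\, w(a)\,d\,\Fr_w^{-1}=\iota(w(a))\circ\rho\, d\,\Fr_w^{-1}.
\]
The map $\eta\circ w$ is linear for $\iota\circ w$. It is a Drinfeld level structure, because neither $\sum_v[\eta(v)]$ nor $X[\pp^m]$ has changed.

Applying $(d,w)$ and then $(d',w')$ replaces $\iota$ and $\eta$ by $\iota\circ ww'$ and $\eta\circ ww'$. By \eqref{eq:Frob}, it replaces $\rho$ by
\[
 \rho\, d\,\Fr_w^{-1}\circ w_*(d'\,\Fr_{w'}^{-1})=\rho\,dd'\,\Fr_{ww'}^{-1}.
\]
So \eqref{eq:action} is a right action of $\N$ on $\M_m$, in which $(d,w)$ lies over $\Spf(w)$. It restricts to \eqref{eq:usual}, and it passes to $M_m$ in the same way.

Finally, let $g\Lambda\supset\Lambda$. As maps of $F^n$ we have $w\circ g=w(g)\circ w$. Hence, by \eqref{eq:Hecke}, both $(d,w)$ followed by $g$, and $w(g)$ followed by $(d,w)$, send $(X,\iota,\rho,\eta)$ to
\[
 (X',\ \iota'\circ w,\ u\circ\rho\circ d\circ\Fr_w^{-1},\ u\circ\eta\circ w\circ g),
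\]
where $u\colon X\to X'$ is the quotient by $\sum_{v\in w(g)\Lambda/\Lambda}[\eta(v)]$. This is the relation defining the semidirect product.
\end{proof}

The subgroup $\Gamma$ is central in $\N$, and $\|\cdot\|$ is a character of all of $W_{F^+}$. Therefore $H$ is a representation of $\GL_n(F)\rtimes\N$.

\subsection{Cup product and parity}

We use the trace map and Poincar\'e duality for the smooth rigid spaces $M_m/\Gamma$ (see \cite[Chapter 7]{Hu} and \cite[\S2.5]{St}). Fix a basis of $\Ql(1)$. For classes $x,y\in H$ defined at level $m$, put
\[
 B(x,y)=[K_0:K_m]^{-1}\Tr(x\cup y).
\]
The next lemma is the argument of Fargues and Mieda (cf.\ \cite[\S3.1]{Mi16}), applied to the larger group.

\begin{lem}\label{lem:cup}
The form $B$ is well defined on $H$, is invariant under $\GL_n(F)\rtimes\N$, and satisfies $B(y,x)=(-1)^{n-1}B(x,y)$. It is non-zero on $H_\pi\times H_{\pi^\vee}$ for every irreducible supercuspidal representation $\pi$ of $\GL_n(F)/\Gamma$.
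\end{lem}

\begin{proof}
Pull-back along a finite \'etale map multiplies the trace by the degree. So $B$ is independent of $m$ and invariant under $\GL_n(F)$. The trace map on $H_c^{2(n-1)}(M_m/\Gamma,\Ql(n-1))$ is invariant under $\N$ by transport of structure, and $w$ acts on $\Ql(1)$ by $\|w\|$. Thus pull-back by $(d,w)$ multiplies $\Tr(x\cup y)$ by $\|w\|^{-(n-1)}$, and the twist in the definition of $H$ cancels this factor. The symmetry is the graded commutativity of the cup product.

By Theorem \ref{thm:NALT} (i), there is a non-zero $y\in H_{\pi^\vee}$. By (ii), its image in the cohomology without supports is non-zero. So $B(-,y)\neq0$ by Poincar\'e duality, and the $\GL_n(F)$-map
\[
 H\to(H_{\pi^\vee})^\vee,\qquad x\mapsto B(x,-),
\]
is non-zero. Its target is $\pi$-isotypic, so it vanishes on $H^\pi$. Hence it is non-zero on $H_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
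Since $\pi^\tau\cong\pi^\vee$, the central character of $\pi$ takes the value $\pm1$ at $\varpi^+$, so it is trivial on $\Gamma$. Put
\[
 G=\GL_n(F)\times D^\times\times W_F,\qquad s=(j,c)\in\N,\qquad V=H_{\pi^\vee}.
\]
In $\GL_n(F)\rtimes\N$, the element $s$ normalizes $G$ and $s^2=(1,j^2,c^2)\in G$. The pair $(\Int(s),s^2)$ on $G$ is the product of the pairs in Example \ref{exa:GL}, Definition \ref{defn:D} and Example \ref{exa:W}.

As $s$ acts on $\GL_n(F)$ by $\tau$ and $\pi^\tau\cong\pi^\vee$, we have $s^{-1}V=H_\pi$. By Lemma \ref{lem:cup},
\[
 \langle x,y\rangle=B(s^{-1}x,y)
\]
is a non-zero bilinear form on $V$, and for $h\in G$ it satisfies
\begin{align*}
 \langle shs^{-1}x,hy\rangle&=B(hs^{-1}x,hy)=\langle x,y\rangle,\\
 \langle s^2y,x\rangle&=B(sy,x)=B(y,s^{-1}x)=(-1)^{n-1}\langle x,y\rangle.
\end{align*}
So the irreducible representation $V\cong\pi^\vee\boxtimes\JL(\pi)\boxtimes\rec_F(\pi)$ of $G$ is conjugate self-dual of parity $(-1)^{n-1}$. By Lemma \ref{lem:basic} (i), its three factors are conjugate self-dual and
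\[
 C_{\pi^\vee}\,C_{\JL(\pi)}\,C_{\rec_F(\pi)}=(-1)^{n-1}.
\]
Since $C_{\pi^\vee}=1$ by Example \ref{exa:GL}, the theorem follows.
\end{proof}

\end{document}
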